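\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Sharing tea in few moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sharing move replaces the amounts of tea on a connected set of vertices of a graph by their average. Gollin et al.\ proved that on an $n$-vertex graph the largest possible amount at a given vertex is attained after finitely many moves, and asked whether $2^n$ moves suffice. The best previous bound, due to Tao and Yang, is $\exp((2+o(1))n\log n)$. We lower it to $\exp(n\log\log n+O(n))$. For almost all graphs, and for graphs without long induced paths, we obtain $2^{O(n)}$.

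We also show that, for initial amounts in $[0,1]$, one can always come within $\varepsilon$ of the optimum in $n^4/\varepsilon$ moves.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that each vertex of a finite graph holds some tea, and that we may repeatedly pick a connected set of vertices and divide its tea evenly among its members. We would like to bring as much tea as possible to one target vertex. This paper concerns the number of moves needed to do so.

Let $G$ be a graph with vertex set $V$, and let $n=|V|$. A \emph{weight distribution} is a vector $w\in\R^V$; it is convenient to allow entries of both signs. For $S\subseteq V$ we write $w(S)=\sum_{x\in S}w(x)$, and $\one_S$ is the indicator vector of $S$. If $T\subseteq V$ is nonempty and $G[T]$ is connected, the \emph{sharing move} on $T$ is the linear map $A_T$ that replaces each entry in $T$ by $w(T)/|T|$ and fixes the other entries. The \emph{matrix} of a sequence $\sigma=(T_1,\dots,T_m)$ of moves is $A_\sigma=A_{T_m}\cdots A_{T_1}$, and $\mathcal R(w)$ is the set of all vectors $A_\sigma w$. For $c\in\R^V$, we call $\sigma$ \emph{$(w,c)$-optimal} if it maximizes $\gen{c,A_\sigma w}$. When $c=\one_{\{v\}}$, we say \emph{$(w,v)$-optimal} and denote the maximum by $w^*(v)$.

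Gollin, Hendrey, Huang, Huynh, Mohar, Oum, Yang, Yu, and Zhu~\cite{tea} proved two theorems about this procedure. If $w=\one_{\{r\}}$ and $G$ is connected, then $w^*(v)=1/(d_G(r,v)+1)$, and one move attains this value. For arbitrary $w$, the set $\mathcal R(w)$ is compact, so optimal sequences exist. Their proof of the second theorem gives no bound on the length, and they asked whether there is always a $(w,v)$-optimal sequence of at most $2^n$ moves~\cite[Question~6.1]{tea}. Our main result is a quantitative form of their existence theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n\ge2$ vertices. The matrix of any sequence of sharing moves is a convex combination of matrices of sequences with fewer than
\[
(80\ceil{\log_2 n})^{n-1}=\exp\bigl(n\log\log n+O(n)\bigr)
\]
moves.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $G$ be a graph on $n\ge2$ vertices, let $w\in\R^V$, and let $f\colon\R^V\to\R$ be convex. The supremum of $f$ on $\mathcal R(w)$ is attained by a sequence with fewer than $(80\ceil{\log_2 n})^{n-1}$ moves. In particular, there is a $(w,v)$-optimal sequence this short for every $v\in V$.
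\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and convexity, every value $f(A_\sigma w)$ is at most the value of one of the finitely many sequences this short.
\end{proof}

The logarithm in the base is needed only for induced subgraphs of large diameter. For $2\le j\le n$, let $d_j$ be the largest diameter of a connected induced subgraph of $G$ on $j$ vertices, and let $d_j=1$ if there is no such subgraph.

\begin{theorem}\label{thm:diam}
Let $G$ be a graph on $n$ vertices and let $w,c\in\R^V$. There is a $(w,c)$-optimal sequence with fewer than
$\prod_{j=2}^n 80\ceil{\log_2(2d_j+2)}$
moves.
\end{theorem}

\begin{corollary}\label{cor:exp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $k\ge2$. If no induced path of $G$ has more than $k$ vertices, then for all $w$ and $c$ there is a $(w,c)$-optimal sequence with fewer than $(80\ceil{\log_2 2k})^{n-1}$ moves.
\item[(ii)] There is an absolute constant $K$ such that a $1-o(1)$ fraction of the graphs on $n$ labelled vertices have, for all $w$ and $c$, a $(w,c)$-optimal sequence with at most $K^n$ moves.
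\end{enumerate}
\end{corollary}

If a small error is allowed, polynomially many moves are enough on every graph.

\begin{theorem}\label{thm:approx}
Let $G$ be a graph on $n\ge2$ vertices, let $w\in[0,1]^V$, let $v\in V$, and let $0<\varepsilon\le1$. Some sequence of at most $n^4/\varepsilon$ sharing moves leaves weight at least $w^*(v)-\varepsilon$ at $v$.
\end{theorem}

Thus $2^n$ moves always reach the optimum up to an error of $n^42^{-n}$. We do not settle the exact question of~\cite{tea}.

Sharing along edges goes back to H\"aggstr\"om~\cite{Hag}, and the optimization problem was studied under the name \emph{water transport} by H\"aggstr\"om and Hirscher~\cite{HH} and by Vilkas~\cite{Vil}. The closest earlier work is that of Tao and Yang~\cite{TY}. They proved the statement of Theorem~\ref{thm:main} with the bound $\exp(2n\log n+n\log\log n+O(n))$, which to our knowledge is the best previous bound, also for a single target. In the other direction, Chen, Tao, and Tao~\cite{CTT} showed that $n-1$ moves can be necessary on a tree of maximum degree three.

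Our proof of Theorem~\ref{thm:main} follows the outline of~\cite{TY}. A run of moves that does not cross some cut can be shortened by induction on $n$. A long sequence without long runs of this kind has a nearly uniform matrix, and a proposition from~\cite{TY} then shortens it. Tao and Yang apply the same bound to every cut, and so need of order $n^2$ runs to contract the weights by a constant factor. We use the fact that a cut with $p$ vertices on its smaller side must be crossed at a rate that grows exponentially in $p$. With these rates, the time needed for the same contraction is only a constant multiple of the bound for $n-1$ vertices.

Section~\ref{sec:sorted} contains this mixing estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:matrix}, Theorem~\ref{thm:diam} and its corollary in Section~\ref{sec:diam}, and Theorem~\ref{thm:approx} in Section~\ref{sec:approx}. We end with open questions in Section~\ref{sec:conclusion}.

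\section{The sorted weights}\label{sec:sorted}

A \emph{segment} of a sequence is a run of consecutive moves. A move \emph{crosses} $S\subseteq V$ if it meets both $S$ and $V\setminus S$, and a sequence crosses $S$ if one of its moves does. For $0\le p\le n$, let $W_p(w)$ be the sum of the $p$ largest entries of $w$. We also write
\[
\norm w_+=\max_{x\in V}w(x)\qquad\text{and}\qquad\norm w_-=\max_{x\in V}(-w(x)).
\]

Tracking the curve $p\mapsto W_p$ is an idea of Lov\'asz and Simonovits~\cite{LS}. The next lemma combines it with the first-crossing argument of Nedi\'c, Olshevsky, Ozdaglar, and Tsitsiklis~\cite{NOOT}, which is also used in~\cite{TY}.

\begin{lemma}\label{lem:cross}
Let $w\in\R^V$, let $1\le p\le n-1$, and let $\sigma$ be a sequence of moves.
\begin{enumerate}
\item[(i)] We have $W_p(A_\sigma w)\le W_p(w)$.
\item[(ii)] Let $S$ be a set of $p$ vertices with $w(S)=W_p(w)$, and let $\alpha$ and $\beta$ be the $p$-th and $(p+1)$-th largest entries of $w$. If $\sigma$ crosses $S$, then
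\[
W_p(A_\sigma w)\le W_p(w)-\frac{\alpha-\beta}2=\frac{W_{p-1}(w)+W_{p+1}(w)}2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $W_p$ is convex and invariant under permuting coordinates, and $A_Tw$ is an average of permutations of $w$. This proves~(i).

For (ii), let $T$ be the first move that crosses $S$, and let $u$ be the distribution just before it. Then $u\ge\alpha$ on $S$, $u\le\beta$ outside $S$, and $u(S)=W_p(w)$. Let $X$ be any set of $p$ vertices, and put $y=A_T\one_X$. The entries of $y$ lie in $[0,1]$ and sum to $p$, so we may define
\[
\delta=\sum_{x\in S}(1-y(x))=\sum_{x\notin S}y(x).
\]
The vector $y$ takes a constant value $\theta$ on $T$. Since $T$ crosses $S$, we have $\delta\ge\max\{1-\theta,\theta\}\ge1/2$. As $A_T$ is symmetric,
\[
(A_Tu)(X)=\gen{y,u}\le u(S)-\delta\alpha+\delta\beta\le W_p(w)-\frac{\alpha-\beta}2 .
\]
Now maximize over $X$ and apply (i) to the moves after $T$.
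\end{proof}

\begin{lemma}\label{lem:green}
Let $\tau_1,\dots,\tau_{n-1}$ be positive integers with $\tau_p=\tau_{n-p}$, and let $\Sigma=\sum_{1\le q\le n/2}q^2\tau_q$. Let $\sigma$ be a sequence of $m$ moves such that, for each $p\in\{1,\dots,n-1\}$, every segment of $\tau_p$ moves crosses every set of $p$ vertices. If $w(V)=0$, then for $1\le p\le n-1$,
\[
W_p(A_\sigma w)\le\frac{2\Sigma}{m+1}\cdot\frac{(n-p)\norm w_++p\norm w_-}{n}.
\]
\end{lemma}

\begin{proof}
For $0\le t\le m$, let $h_p(t)$ be the value of $W_p$ after $t$ moves, and let $h_p(t)=0$ for $t>m$. Since $w(V)=0$, every $h_p$ is non-negative, and $h_0=h_n=0$. By Lemma~\ref{lem:cross}, each $h_p$ is non-increasing, and
\[
h_p(t+\tau_p)\le\frac{h_{p-1}(t)+h_{p+1}(t)}2\qquad(1\le p\le n-1,\ t\ge0).
\]
This inequality is trivial when $t+\tau_p>m$. Put $Z_p=\sum_{t\ge0}h_p(t)$. Summing over $t$, the left side contributes at least $Z_p-\tau_ph_p(0)$. Hence
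\begin{equation}\label{eq:lap}
2Z_p-Z_{p-1}-Z_{p+1}\le2\tau_ph_p(0).
\end{equation}

Let $g(p,q)=\frac1n\min\{q(n-p),\,p(n-q)\}$. As a function of $q$, it vanishes at $0$ and $n$, it is linear on each side of $p$, and its slope drops by $1$ at $p$. Since $Z_0=Z_n=0$, summation by parts and \eqref{eq:lap} give
\[
Z_p=\sum_{q=1}^{n-1}g(p,q)(2Z_q-Z_{q-1}-Z_{q+1})\le2\sum_{q=1}^{n-1}g(p,q)\,\tau_q\,h_q(0).
\]
For $q\le n/2$, use $g(p,q)\le q(n-p)/n$ and $h_q(0)\le q\norm w_+$. For $q>n/2$, use $g(p,q)\le p(n-q)/n$ and $h_q(0)\le(n-q)\norm w_-$; the latter holds because $-h_q(0)$ is the sum of the $n-q$ smallest entries of $w$. We obtain
\[
Z_p\le2\Sigma\cdot\frac{(n-p)\norm w_++p\norm w_-}{n}.
\]
Finally, $Z_p\ge(m+1)h_p(m)$.
\end{proof}

Now let $n\ge3$, and fix positive integers $L_1,\dots,L_{n-1}$ with $L_j\ge100L_{j-1}$ for $j\ge2$. In the applications, $L_j$ is the bound already proved for $j$ vertices. We call a sequence \emph{busy} if, for each $p\in\{1,\dots,n-1\}$, every segment of $L_p+L_{n-p}$ moves crosses every set of $p$ vertices. A \emph{block} is a segment of $10L_{n-1}$ moves in a busy sequence. A block crosses every nonempty proper subset of $V$, so blocks exist only if $G$ is connected.

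\begin{corollary}\label{cor:block}
Let $B$ be the matrix of a block, and let $w(V)=0$. Then
\begin{enumerate}
\item[(i)] $W_p(Bw)\le\dfrac{(n-p)\norm w_++p\norm w_-}{4n}$ for $1\le p\le n-1$;
\item[(ii)] $\norm{Bw}_\infty\le\frac14\norm w_\infty$;
\item[(iii)] $\norm{Bw}_+\le\frac12\norm w_+$ and $\norm{Bw}_-\le\frac12\norm w_-$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:green} with $\tau_p=L_p+L_{n-p}$. We have $\tau_1\le1.01L_{n-1}$. For $2\le q\le n/2$ we have $q^2\le4^{q-1}$ and $\tau_q\le2L_{n-q}\le2\cdot100^{1-q}L_{n-1}$. Therefore
\[
\Sigma\le\Bigl(1.01+2\sum_{i\ge1}25^{-i}\Bigr)L_{n-1}\le\frac54L_{n-1},
\]
which gives (i). Since $\norm{Bw}_+=W_1(Bw)$ and $\norm{Bw}_-=W_{n-1}(Bw)$, part (ii) follows. For (iii), note that $w(V)=0$ implies $\norm w_-\le(n-1)\norm w_+$. Taking $p=1$ in (i) thus yields $\norm{Bw}_+\le\frac12\norm w_+$. The other inequality follows by replacing $w$ with $-w$.
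\end{proof}

\section{The matrix approach}\label{sec:matrix}

A sequence is \emph{reducible} if its matrix is a convex combination of matrices of shorter sequences, and \emph{irreducible} otherwise. A sequence with a reducible segment is itself reducible. By induction on the length, the matrix of any sequence is a convex combination of matrices of irreducible sequences. So it suffices to bound the length of an irreducible sequence. We use the following result.

\begin{proposition}[{Tao and Yang~\cite[Proposition~2.4]{TY}}]\label{prop:TY}
Let $G$ be a connected graph on $n\ge3$ vertices, and let $P$ and $Q$ be matrices of sequences of sharing moves. If every entry of $P$ and of $Q$ is within $1/(4n^5)$ of $1/n$, then $QP$ is a convex combination of matrices of sequences with at most six moves.
\end{proposition}

\begin{lemma}\label{lem:reducible}
Let $n\ge3$. Every busy sequence with at least $80\ceil{\log_2n}L_{n-1}$ moves is reducible.
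\end{lemma}

\begin{proof}
Let $\ell=\ceil{\log_2n}$. The sequence begins with $8\ell$ consecutive blocks, so $G$ is connected. Let $P$ be the matrix of the first $4\ell$ blocks and $Q$ that of the next $4\ell$. For $x\in V$, the vector $u=\one_{\{x\}}-\frac1n\one_V$ has sum zero and satisfies $\norm u_\infty\le1$. The vector $Pu$ is the $x$-th column of $P$ with $1/n$ subtracted from each entry. By Corollary~\ref{cor:block}(ii),
\[
\norm{Pu}_\infty\le4^{-4\ell}\le n^{-8}\le\frac1{4n^5}.
\]
The same holds for $Q$. These $8\ell$ blocks contain more than six moves, so they form a reducible segment by Proposition~\ref{prop:TY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A move on a single vertex is the identity, and every move is idempotent. Hence an irreducible sequence on a graph with $n\le2$ vertices has at most $n-1$ moves. This settles the case of two vertices.

Fix $N\ge3$, let $C=80\ceil{\log_2N}$, and let $L_j=C^{j-1}$. Note that $C\ge100$. We show by induction on $n\le N$ that every irreducible sequence $\sigma$ on an $n$-vertex graph $G$ has fewer than $L_n$ moves. We may assume that $n\ge3$.

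Suppose that a segment of $\sigma$ does not cross a set $S$ of $p$ vertices, where $1\le p\le n-1$. Its moves inside $S$ commute with its moves outside $S$. The former make up an irreducible sequence on $G[S]$, and the latter make up an irreducible sequence on $G-S$, since otherwise $\sigma$ would be reducible. By induction, the segment has fewer than $L_p+L_{n-p}$ moves. Thus $\sigma$ is busy. By Lemma~\ref{lem:reducible}, it has fewer than $80\ceil{\log_2n}L_{n-1}\le L_n$ moves.
\end{proof}

\section{The diameter approach}\label{sec:diam}

Proposition~\ref{prop:TY} requires precision polynomial in $n$, and this costs of order $\log n$ blocks. We now compare a busy sequence directly with an explicit strategy whose loss depends only on the diameter. It is essential here that Corollary~\ref{cor:block} controls the two signs separately.

\begin{lemma}\label{lem:upper}
Let $n\ge3$ and $w(V)=c(V)=0$. If $\sigma$ is busy and has at least $10rL_{n-1}$ moves, where $r\ge1$ is an integer, then
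\[
\gen{c,A_\sigma w}\le2^{-r-1}\bigl(\norm w_+\norm c_++\norm w_-\norm c_-\bigr).
\]
\end{lemma}

\begin{proof}
Let $u=A_\sigma w$. Apply Corollary~\ref{cor:block}(iii) to the first $r-1$ blocks, Corollary~\ref{cor:block}(i) to the next block, and Lemma~\ref{lem:cross}(i) to the remaining moves. This gives
\[
W_p(u)\le2^{-r-1}\cdot\frac{(n-p)\norm w_++p\norm w_-}n\qquad(1\le p\le n-1).
\]
Enumerate the vertices as $x_1,\dots,x_n$ so that the gaps $\gamma_p=c(x_p)-c(x_{p+1})$ are non-negative. Since $u(V)=0$,
\[
\gen{c,u}=\sum_{p=1}^{n-1}\gamma_p\,u(\{x_1,\dots,x_p\})\le\sum_{p=1}^{n-1}\gamma_pW_p(u).
\]
Since $c(V)=0$, we have $\sum_p\gamma_p\frac pn=-c(x_n)=\norm c_-$ and $\sum_p\gamma_p\frac{n-p}n=c(x_1)=\norm c_+$. The lemma follows.
\end{proof}

As in~\cite{TY}, the strategy in the next lemma isolates a vertex by sharing on its complement.

\begin{lemma}\label{lem:lower}
Let $G$ be a connected graph of diameter at most $\lambda-1$ on $n\ge2\lambda$ vertices, and let $w(V)=c(V)=0$. There is a sequence $\sigma$ with
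\[
\gen{c,A_\sigma w}\ge\frac{\norm w_+\norm c_++\norm w_-\norm c_-}{16\lambda^3}.
\]
\end{lemma}

\begin{proof}
Replacing $(w,c)$ by $(-w,-c)$ does not change the value of any sequence. So it is enough to achieve the value $ab/(8\lambda^3)$, where $a=\norm w_+$ and $b=\norm c_+$. For $x\in V$, write $f_x=\one_{\{x\}}-\frac1n\one_V$.

Choose $r\in V$ with $w(r)=a$. The other $n-1$ vertices have total weight $-a$, so some component $H$ of $G-r$ has average weight at least $-a/(n-1)$. Let $x$ be a vertex of $H$ farthest from $r$ in $G$. Every other vertex of $G$ has a shortest path to $r$ that avoids $x$, so $G-x$ is connected.

Share on $V(H)$, and then on a shortest path from $r$ to $x$. This path has at most $\lambda$ vertices, and all except $r$ lie in $H$. The weight at $x$ is now at least
\[
\frac1\lambda\Bigl(a-\frac{(\lambda-1)a}{n-1}\Bigr)\ge\frac a{2\lambda}.
\]
Finally, share on $V\setminus\{x\}$. The resulting distribution has sum zero and is constant outside $x$. We have therefore found a sequence $\sigma_1$ with $A_{\sigma_1}w=\alpha f_x$ for some $\alpha\ge a/(2\lambda)$.

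In the same way, there are a sequence $\sigma_2$ and a vertex $y$ with $A_{\sigma_2}c=\beta f_y$ for some $\beta\ge b/(2\lambda)$. Let $T$ be the vertex set of a shortest path from $x$ to $y$. Let $\sigma$ consist of $\sigma_1$, then $T$, and then $\sigma_2$ in reverse order. Since every move is a symmetric matrix,
\[
\gen{c,A_\sigma w}=\alpha\beta\gen{f_y,A_Tf_x}=\alpha\beta\Bigl(\frac1{|T|}-\frac1n\Bigr)\ge\frac{ab}{8\lambda^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Let $L_1=1$, and let $L_j=80\ceil{\log_2(2d_j+2)}L_{j-1}$ for $2\le j\le|V(G)|$. Then $L_j\ge100L_{j-1}$. Let $H$ be an induced subgraph of $G$, and from now on let $n$ denote its number of vertices. Let $w,c\in\R^{V(H)}$, and let $\sigma=(T_1,\dots,T_m)$ be a shortest $(w,c)$-optimal sequence on $H$; one exists by Corollary~\ref{cor:main}. We prove by induction on $n$ that $m<L_n$.

The sequence $\sigma$ is irreducible, since otherwise one of the shorter sequences would also be optimal. This settles the case $n\le2$, so let $n\ge3$.

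We first check that $\sigma$ is busy. Suppose that the segment $(T_{s+1},\dots,T_t)$, with matrix $B$, does not cross a set $S$ of $p$ vertices, where $1\le p\le n-1$. Put
\[
w'=A_{T_s}\cdots A_{T_1}w\qquad\text{and}\qquad c'=A_{T_{t+1}}\cdots A_{T_m}c.
\]
The value of $\sigma$ is $\gen{c',Bw'}$. This is the sum of a term depending only on the moves of the segment inside $S$ and a term depending only on those outside $S$. Hence the moves inside $S$ form a shortest $(w'|_S,c'|_S)$-optimal sequence on $H[S]$, and the same holds for the complement of $S$. By induction, $t-s<L_p+L_{n-p}$, as required.

Suppose now that $m\ge L_n$. Let $\lambda=d_n+1$ and $\ell=\ceil{\log_22\lambda}$, so that $m\ge80\ell L_{n-1}$. Since $\sigma$ contains a block, $H$ is connected, and so its diameter is at most $\lambda-1$. If $n\le2\lambda$, then $\sigma$ is reducible by Lemma~\ref{lem:reducible}, a contradiction. Thus $n>2\lambda$.

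Adding a constant vector to $w$ or to $c$ changes the values of all sequences by the same amount. We may therefore assume that both vectors have sum zero. Neither is zero, as otherwise the empty sequence would be optimal. Hence $D=\norm w_+\norm c_++\norm w_-\norm c_-$ is positive. By Lemma~\ref{lem:upper} with $r=8\ell$,
\[
\gen{c,A_\sigma w}\le2^{-8\ell-1}D\le\frac{D}{2(2\lambda)^8}<\frac D{16\lambda^3}.
\]
By Lemma~\ref{lem:lower}, this contradicts the optimality of $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Shortest paths are induced, so in (i) we have $d_j+1\le k$ for all $j$.

For (ii), choose $G$ uniformly at random, and let $k_0=\lfloor\frac12\log_2n\rfloor$. Fix a set $X$ of $k$ vertices with $1\le k\le k_0$, and let $\mu=n/2^k\ge\sqrt n$. The number of vertices outside $X$ with no neighbour in $X$ is binomial with mean at most $\mu$. By the Chernoff bound, it exceeds $2\mu$ with probability at most $e^{-\sqrt n/3}$. There are at most $n^{\log_2n}$ choices of $X$, and $k\le\mu$. So with probability $1-o(1)$,
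\begin{equation}\label{eq:random}
\text{for every such $X$, at most $3n/2^{|X|}$ vertices have no neighbour in $X$.}
\end{equation}

Assume that \eqref{eq:random} holds. Let $H$ be a connected induced subgraph on $j$ vertices with diameter at least $2k+1$, where $1\le k\le k_0$. Take a shortest path in $H$ realizing the diameter, and let $X$ and $Y$ be its first $k$ and its last $k$ vertices. These sets are at distance at least $3$ in $H$, so no vertex of $H$ has neighbours in both. By \eqref{eq:random}, we get $j\le6n/2^k$.

If $n$ is large and $j\ge n^{2/3}$, then $k=\lfloor\log_2(6n/j)\rfloor+1$ is at most $k_0$ and satisfies $j>6n/2^k$. Hence $d_j\le2k\le2\log_2(12n/j)$. If $j<n^{2/3}$, we simply use $d_j\le n$. In both cases $80\ceil{\log_2(2d_j+2)}\le K_0n/j$ for an absolute constant $K_0\ge1$. The product in Theorem~\ref{thm:diam} is therefore at most $(K_0n)^n/n!\le(eK_0)^n$.
\end{proof}

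\section{Approximation}\label{sec:approx}

The \emph{clusters} of a segment are the vertex sets of the components of the graph on $V$ whose edges are the edges of $G$ contained in some move of the segment. We shorten an optimal sequence by replacing suitable segments with one move on each cluster. To control the error, we need that the total amount of tea moved by any sequence is bounded.

\begin{lemma}\label{lem:variation}
Let $w_0\in[0,1]^V$, and let $w_t=A_{T_t}w_{t-1}$ for $1\le t\le m$. Then $\sum_{t=1}^m\norm{w_t-w_{t-1}}_1\le n^2/4$.
\end{lemma}

\begin{proof}
Let $\Phi(u)=\sum_{\{x,y\}\subseteq V}|u(x)-u(y)|$. This function is convex, so its maximum on $[0,1]^V$ is attained at a $0/1$ vector and is at most $n^2/4$.

Consider a move $T$ with $|T|\ge2$, applied to $u$. By convexity, it does not increase $\sum_{x\in T}|u(x)-u(y)|$ for any $y\notin T$. The pairs inside $T$ contribute $0$ after the move. Before the move they contribute
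\[
\frac12\sum_{x\in T}\sum_{y\in T}|u(x)-u(y)|\ge\frac{|T|}2\sum_{x\in T}\Bigl|u(x)-\frac{u(T)}{|T|}\Bigr|\ge\norm{A_Tu-u}_1.
\]
Thus $\norm{w_t-w_{t-1}}_1\le\Phi(w_{t-1})-\Phi(w_t)$, and the sum telescopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\sigma=(T_1,\dots,T_m)$ be $(w,v)$-optimal, and let $\delta=8\varepsilon/n^2$. Define probability vectors by $c_m=\one_{\{v\}}$ and $c_{t-1}=A_{T_t}c_t$. Call a segment $(T_{s+1},\dots,T_t)$ \emph{flat} if $|c_t(x)-c_t(y)|\le\delta$ whenever $x$ and $y$ lie in the same cluster of the segment. Empty segments are flat. Working backwards from the end and always taking a longest flat segment, we can write
\[
\sigma=(F_0,X_1,F_1,\dots,X_k,F_k),
\]
where each $F_i$ is flat, each $X_i$ is a single move, and no segment $(X_i,F_i)$ is flat.

We first bound $k$. Let $\Psi=\sum_{p=1}^{n-1}W_p$. On probability vectors, $\Psi$ lies between $(n-1)/2$ and $n-1$, and $\Psi(c_{t-1})\le\Psi(c_t)$ for all $t$. Write $(X_i,F_i)=(T_{s+1},\dots,T_t)$. Some cluster of this segment contains vertices $x$ and $y$ with $c_t(x)-c_t(y)>\delta$. List the vertices in non-increasing order of $c_t$. The segment crosses every initial part of this list that contains $x$ but not $y$. Apply Lemma~\ref{lem:cross}(ii) to the reversed segment and each of these initial parts. The corresponding gaps $\alpha-\beta$ add up to $c_t(x)-c_t(y)$, so $\Psi(c_s)<\Psi(c_t)-\delta/2$. It follows that $k\le n/\delta=n^3/(8\varepsilon)$.

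Let $\sigma'$ be obtained from $\sigma$ by replacing each $F_i$ with one move on each of its clusters of size at least two. The number of moves in $\sigma'$ is at most
\[
k+\frac{(k+1)n}2\le kn+\frac n2\le\frac{n^4}\varepsilon.
\]

Let $B_i$ be the matrix of $F_i$ and $\Pi_i$ the matrix of its replacement. Let $t_i$ be the time at which $F_i$ ends in $\sigma$, and let $u_i$ be the distribution obtained from $w$ by running $\sigma'$ up to, but not including, the replacement of $F_i$. Replacing $F_0,F_1,\dots,F_k$ one at a time and using $B_i\Pi_i=\Pi_i$, we get
\[
(A_\sigma w)(v)-(A_{\sigma'}w)(v)=\sum_{i=0}^k\gen{c_{t_i},(B_i-\Pi_i)u_i}=\sum_{i=0}^k\gen{c_{t_i},B_i(u_i-\Pi_iu_i)}.
\]
The vector $B_i(u_i-\Pi_iu_i)$ has sum zero on each cluster of $F_i$, and its $\ell_1$-norm is at most $\norm{u_i-\Pi_iu_i}_1$. Since $F_i$ is flat, the $i$-th term is at most $\frac\delta2\norm{u_i-\Pi_iu_i}_1$. By Lemma~\ref{lem:variation} applied to $\sigma'$, the sum is at most $\delta n^2/8=\varepsilon$.
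\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reduced the exponent in the bound on the length of optimal sequences from order $n\log n$ to order $n\log\log n$, and to order $n$ for almost all graphs. The question whether $2^n$ moves always suffice remains open, and the lower bounds known to us are only linear in $n$.

Two obstacles remain. First, Lemma~\ref{lem:lower} fails without a condition on the diameter. If $G$ is a path, $w$ is decreasing, $c$ is increasing, and both have sum zero, then every reachable distribution is non-increasing and the optimal value is $0$. Removing the last logarithm therefore needs a different comparison on long, thin subgraphs.

\begin{question}
Is there an absolute constant $K$ such that every $n$-vertex graph has, for all $w$ and $v$, a $(w,v)$-optimal sequence with at most $K^n$ moves?
\end{question}

Second, our induction needs several blocks at each step, so it cannot reach the base $2$ even for graphs of bounded diameter. On the other hand, Theorem~\ref{thm:approx} shows that for weights in $[0,1]$, allowing more than $m$ moves gains at most $n^4/m$. This leaves room for a much stronger answer.

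\begin{question}
Is the length of a shortest $(w,v)$-optimal sequence bounded by a polynomial in $n$?
\end{question}

\end{document}
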